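\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{examp}[equation]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\loops}{loops}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Sg}{\mathsf{S}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Y}{\mathsf{Y}}
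\newcommand{\U}{\mathsf{U}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\RB}{\mathsf{RB}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\Mo}{\mathsf{Mo}}
\newcommand{\PR}{\mathsf{PR}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}

\title{Gelfand Models for Diagram Algebras over an Arbitrary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Halverson and Reeks proved that when a semisimple diagram algebra acts by signed conjugation on its symmetric diagrams, every irreducible module appears once. We remove the semisimplicity hypothesis and decompose this module into indecomposables over every field and for every value of the loop parameter. Sort the partitions into classes according to the residues of the boxes in their odd columns and in their even columns. Each class gives a direct summand, which is filtered by the cell modules of that class, each taken once. In characteristic different from $2$ these summands are indecomposable. For the symmetric group this proves a conjecture of Hemmer and Turek on twisted Foulkes modules. In characteristic $2$ the summands split further, according to the parity of certain binomial coefficients.
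\end{abstract}

\noindent\emph{Keywords:}\quad Gelfand model; partition algebra; Brauer algebra; rook monoid; twisted Foulkes module; Jucys--Murphy elements; involution module.

\section*{Introduction}

In characteristic zero, the symmetric group $\Sg_n$ acts on the span of its involutions, by conjugation twisted with a sign, in such a way that each irreducible module occurs exactly once \cite{Sxl}, \cite{IRS}. A module with this property is a \emph{Gelfand model}. Halverson and Reeks \cite{HR} extended the construction to the partition, Brauer, rook monoid, rook-Brauer, Temperley-Lieb, Motzkin, and planar rook monoid algebras. Each of these algebras $\A_k$ acts on the span $\M_{\A_k}=\bigoplus_{r,f}\M_{\A_k}^{r,f}$ of its symmetric diagrams, graded by the rank $r$ and the number $f$ of fixed blocks. Their main theorem says that if $\A_k$ is semisimple, then $\M_{\A_k}$ is a Gelfand model. In the nonplanar cases, the constituents of $\M_{\A_k}^{r,f}$ are labeled by the partitions of $r$ with $f$ odd parts. Mazorchuk \cite{Mz} independently found a model with a different sign, and related constructions appear in \cite{HJ} and \cite{Har}.

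The module $\M_{\A_k}$ is defined whether or not $\A_k$ is semisimple. Over $\mathbb{C}$, with nonzero parameter, Mazorchuk observed that his model remains a direct sum of cell modules. In characteristic $p>0$ the decomposition has been open even for $\Sg_n$, where the graded pieces are known as twisted Foulkes modules. They have Specht filtrations (see \cite{Pa}, \cite{GW}), and for odd $p$ Giannelli and Wildon \cite{GW} described the possible vertices of their summands. Hemmer and Turek \cite{HT} recently found the decomposition for odd $p$ and $f=0$, identified a family of projective summands for general $f$, and conjectured the decomposition for all $f$. For $p=2$, Collings \cite{Co} treated $f=0$, and Murray \cite{Mur} found the projective summands.

The main result of this paper, Theorem \ref{main}, decomposes $\M_{\A_k}$ into indecomposable modules over any field $\KK$, of any characteristic $p\ge0$, and for any loop parameter $x\in\KK$. Call two partitions \emph{column equivalent} if the boxes in their odd columns have the same multiset of residues modulo $p$, and likewise the boxes in their even columns. For nonplanar $\A_k$ we obtain
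$$
\M_{\A_k}^{r,f}\cong\bigoplus_{\cC}\Y_{\A_k}^{\cC},
$$
where $\cC$ runs over the classes of partitions of $r$ with $f$ odd parts. The module $\Y_{\A_k}^{\cC}$ is filtered by the cell modules $\A_k^\lambda$, $\lambda\in\cC$, each occurring once. If $p\ne2$, it is indecomposable. If $p=2$, its indecomposable summands are indexed by the $u\ge0$ for which $\binom{q-2u}{g-u}$ is odd, where the integers $q$ and $g$ are read off from any member of $\cC$. In all characteristics, the indecomposable summands of $\M_{\A_k}^{r,f}$ are pairwise nonisomorphic.

Most of the work concerns the symmetric group. We show that the endomorphism ring of each graded piece of the model is generated over $\ZZ$ by polynomials that are symmetric in each of two sets of Jucys--Murphy elements. This reduces the case $p\neq2$ to a comparison of eigenvalues. When $p=2$ there are additional endomorphisms, and we find the summands with the Brauer construction. A fully faithful functor then carries both answers to $\A_k$.

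The theorem has three consequences. (1) For semisimple $\A_k$ it gives back the theorem of \cite{HR}. (2) For $\KK\Sg_k$ and odd $p$ it proves \cite[Conjecture 7.11]{HT}. (3) If $p\ne2$ and $x\ne0$, no irreducible module occurs more than once in the head of $\M_{\A_k}$. We show by example that an irreducible module can be absent from the head; we do not determine which ones are present when $0<p\le k$. Section \ref{sec:examples} works out small cases for the individual algebras.

\section{The Diagram Algebras and their Cell Modules}\label{sec:algebras}

Throughout, $\KK$ is a field of characteristic $p\ge0$, and $x\in\KK$ is arbitrary.

\subsection{Diagrams}

A \emph{$(k,l)$-diagram} is a set partition of a top row $\{1,\dots,k\}$ together with a bottom row $\{1',\dots,l'\}$. Its \emph{rank} is the number of \emph{propagating} blocks, those that meet both rows. We write $d^T$ for the diagram $d$ with its rows exchanged. Fix one of the following nine families, and let $\DD(k,l)$ be its set of $(k,l)$-diagrams.
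$$
\begin{array}{l|l|l}
\text{condition on the blocks}&\text{all such diagrams}&\text{planar diagrams only}\\ \hline
\text{none}&\text{partition, }\Pa_k(x)&\text{planar partition, }\PP_k(x)\\
\text{size two}&\text{Brauer, }\B_k(x)&\text{Temperley-Lieb, }\TL_k(x)\\
\text{size at most two}&\text{rook-Brauer, }\RB_k(x)&\text{Motzkin, }\Mo_k(x)\\
\text{at most one vertex in each row}&\text{rook monoid, }\R_k&\text{planar rook monoid, }\PR_k\\
\text{exactly one vertex in each row}&\text{symmetric group, }\KK\Sg_k&
\end{array}
$$
For $d_1\in\DD(k,l)$ and $d_2\in\DD(l,m)$, form $d_1\circ d_2$ by stacking $d_1$ on $d_2$ and discarding the components that lie in the middle row. The product $d_1d_2$ is $d_1\circ d_2$ multiplied by the weights of the discarded components. In the first two lines of the table every component has weight $x$. In the next two lines, which we call the \emph{rook families}, a component is a closed loop or a path (possibly a single vertex). Loops have weight $x$, and paths have a fixed nonzero weight $y$, as in \cite{MM}. This product is associative. For $k\ge1$, let $\A_k$ be the algebra with basis $\DD(k,k)$.

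The usual definitions of the rook families take $y=1$ (see \cite{BH}, \cite{dH}). In \cite{HR} the rook-Brauer and Motzkin algebras are presented as subalgebras of $\Pa_k(x)$, which amounts to $y=x$. The degenerate choice $y=0$ is discussed in Remark \ref{degenerate}.

\subsection{Cell modules}

Let $\G_r$ be the group of diagrams of rank $r$ in $\DD(r,r)$. It is trivial for the planar families and is $\Sg_r$ otherwise. We consider only those $r$ that occur as ranks in $\A_k$. Let $\V_r$ be the span of $\DD(k,r)$ modulo the diagrams of rank less than $r$. This is an $(\A_k,\KK\G_r)$-bimodule.

Call a diagram $h\in\DD(k,r)$ of rank $r$ \emph{standard} if the least top vertex in the block of $i'$ increases with $i$. The standard diagrams form a basis of $\V_r$ as a right $\KK\G_r$-module. Hence
\begin{equation}
\Delta_r(U)=\V_r\otimes_{\KK\G_r}U
\end{equation}
defines an exact functor from $\KK\G_r$-modules to $\A_k$-modules. In the nonplanar case the \emph{cell modules} are $\A_k^\lambda=\Delta_r(\Sg^\lambda)$ for $\lambda\vdash r$, where $\Sg^\lambda$ is the Specht module spanned by polytabloids, as in \cite{Ja}. In the planar case they are $\A_k^{(r)}=\Delta_r(\KK)$.

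\section{The Model Representation of the Symmetric Group}

\subsection{Saxl's model over the integers}

For a group $G$, let $\I(G)=\{t\in G\mid t^2=1\}$; we call all of its elements involutions. Let $n=2m+f$. For a commutative ring $R$, let $\M_n^f(R)$ be the free $R$-module on the involutions in $\Sg_n$ with $f$ fixed points, with the action
\begin{equation}
w\cdot t=S(w,t)\,wtw^{-1}.
\end{equation}
Here $S(w,t)$ is $-1$ raised to the number of pairs of fixed points $i<j$ of $t$ with $w(i)>w(j)$. We write $\M_n^f=\M_n^f(\KK)$ and $\M_n=\bigoplus_f\M_n^f$.

Put $t_0=(1\,2)(3\,4)\cdots(2m-1\;\,2m)$, and call its 2-cycles \emph{dominoes}. Its centralizer is $H=(\Sg_2\wr\Sg_m)\times\Sg_f$. If $\chi$ is the sign character of the second factor, then $\M_n^f(R)\cong\Ind_H^{\Sg_n}\chi$. So for any $R\Sg_n$-module $N$, evaluation at $t_0$ gives
\begin{equation}\label{frob}
\Hom_{\Sg_n}(\M_n^f(R),N)\cong N^\chi:=\{v\in N\mid hv=\chi(h)v\text{ for all }h\in H\}.
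\end{equation}
Let $\odd(\lambda)$ be the number of odd parts of $\lambda$, and let $\Lambda_n^f=\{\lambda\vdash n\mid\odd(\lambda)=f\}$. Saxl's theorem \cite{Sxl}, \cite{IRS} states that
\begin{equation}\label{saxl}
\M_n^f(\QQ)\cong\bigoplus_{\lambda\in\Lambda_n^f}\Sg^\lambda(\QQ).
\end{equation}
List $\Lambda_n^f$ as $\lambda^1,\lambda^2,\dots$ in increasing lexicographic order. Let $L_i$ be the intersection of $\M_n^f(\ZZ)$ with the sum of the first $i$ summands in \eqref{saxl}. The next statement is an integral form of the known Specht filtration \cite{Pa}, \cite{GW}. We include a proof because we need this particular filtration.

\begin{prop}\label{filtration}
For each $i$ we have $L_i/L_{i-1}\cong\Sg^{\lambda^i}(\ZZ)$.
\end{prop}

\begin{proof}
Let $\lambda=\lambda^i$. Let $T$ be the tableau of shape $\lambda$ filled with $1,\dots,n$ along successive rows, with row group $R_T$, column group $C_T$, tabloid $\{T\}$, and polytabloid $e_T$. Define a linear form $\theta$ on $\M_n^f(\ZZ)$ to be $1$ on the involutions that preserve each row of $T$ and have at most one fixed point in each row, and $0$ on the others. The group $R_T$ permutes the former involutions without reordering their fixed points, so $\theta$ is $R_T$-invariant. Thus
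$$
\psi(v)=\sum_{w\in\Sg_n/R_T}\theta(w^{-1}v)\,w\{T\}
$$
is a homomorphism to the module of $\lambda$-tabloids. By Young's rule $\psi(L_{i-1})=0$. The image $\psi(L_i)$ consists of integral vectors of $\Sg^\lambda(\QQ)$, so it lies in $\Sg^\lambda(\ZZ)$ by the standard basis theorem \cite[\S8]{Ja}. It suffices to find $v\in L_i$ with $\psi(v)=e_T$. Indeed, $\psi$ then maps $L_i$ onto $\Sg^\lambda(\ZZ)$, and its kernel on $L_i$ is $L_{i-1}$ because $\Sg^\lambda(\QQ)$ is irreducible.

Let $t$ be the involution that exchanges each entry in an even column of $T$ with its left neighbor, and let $C_0$ be its centralizer in $C_T$. An element $c\in C_0$ permutes the left ends and the right ends of the 2-cycles of $t$ in the same way, so $\sign(c)=S(c,t)$. Therefore
$$
v=\sum_{c\in C_T/C_0}\sign(c)\,c\cdot t
$$
is well defined and alternating under $C_T$. By the dual form of Young's rule, $v$ has components only in those $\Sg^\mu(\QQ)$ with $\mu\trianglelefteq\lambda$, so $v\in L_i$. Since $\psi(v)$ is also alternating, it is a multiple of $e_T$, and the multiple is $\theta(v)$. Each $ctc^{-1}$ matches column $2j$ into column $2j-1$ for all $j$, so it preserves the rows only if it equals $t$. Hence $\theta(v)=1$.
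\end{proof}

\subsection{The endomorphisms of the model}

Let $X_a=\sum_{b<a}(b\;a)$, for $1\le a\le n$, be the Jucys--Murphy elements; they commute with one another. Let $\Sym$ be the ring of integer polynomials in $\xi_1,\dots,\xi_m,\eta_1,\dots,\eta_f$ that are symmetric in the $\xi_i$ and symmetric in the $\eta_i$. For $F\in\Sym$ put
$$
F(X)=F(X_1,X_3,\dots,X_{2m-1};\,X_{2m+1},X_{2m+2},\dots,X_n).
$$

The \emph{content} of the box in row $i$ and column $j$ is $j-i$. For $\lambda\in\Lambda_n^f$, let $\lambda^{\rm ev}$ be obtained by removing the last box from each row of odd length. Let $O(\lambda)$ be the multiset of contents of the $f$ removed boxes, and let $E(\lambda)$ be the multiset of contents of the $m$ boxes in the odd columns of $\lambda^{\rm ev}$.

For involutions $t$ and $t'$, let $t\cup t'$ be the graph on $\{1,\dots,n\}$ whose edges are the 2-cycles of $t$ and those of $t'$, in two colors. Its components are alternating cycles and paths. Let $\loops(t,t')$ be the number of cycles, including those of length two.

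\begin{prop}\label{eigen}
There is a ring homomorphism $\Phi:\Sym\to\End_{\Sg_n}(\M_n^f(\ZZ))$ with $\Phi(F)(t_0)=F(X)t_0$. The map $\Phi(F)$ acts on the summand $\Sg^\lambda(\QQ)$ of \eqref{saxl} by the scalar $F(E(\lambda);O(\lambda))$.
\end{prop}

\begin{proof}
We start from the following identity of \cite{ZJ} and \cite{Mat}, in which $z$ is an indeterminate and $t$ runs over the involutions with the same fixed points as $t_0$:
\begin{equation}\label{gram}
\prod_{i=1}^m(z+X_{2i-1})\,t_0=\sum_t z^{\loops(t,t_0)}\,t.
\end{equation}
It follows by induction on $m$. In the factor $z+X_{2m-1}$, the term $z$ leaves the last domino as a cycle of its own, while $(b\;\,2m-1)$ matches $2m$ with $b$ and splices that domino into the cycle through $b$.

By \eqref{gram}, $F(X)t_0\in\M_n^f(\ZZ)^\chi$ when $F$ is an elementary symmetric polynomial in the $\xi_i$. The same holds for symmetric polynomials in the $\eta_i$, since for these $F(X)$ commutes with $\Sg_{2m}\times\Sg_f$. By \eqref{frob}, $\Phi(F)$ exists for these generators of $\Sym$. If $\Phi(F)$ and $\Phi(F')$ exist, then $\Phi(F)\Phi(F')$ sends $t_0$ to $F'(X)F(X)t_0$. This gives the homomorphism.

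Let $v$ be the component of $t_0$ in $\Sg^\lambda(\QQ)$. It is nonzero because $t_0$ generates the module. If $\Phi(F)$ acts on this summand by $\omega$, then $F(X)v=\omega v$. Expand $v$ in Young's seminormal basis, and let $T$ be a standard tableau that occurs. On the basis vector of $T$, the element $X_a$ acts by the content of the box containing $a$. So $\omega$ is $F$ evaluated at the corresponding contents.

For $j\le m$, the vector $v$ is fixed by $\Sg_2\wr\Sg_j$, so $\QQ\Sg_{2j}v$ is a quotient of $\M_{2j}^0(\QQ)$. By \eqref{saxl}, the entries $1,\dots,2j$ of $T$ fill a shape with even rows. Thus $2j-1$ lies in an odd column, with $2j$ to its right. Let $\mu$ be the shape filled by $1,\dots,2m$. The $\mu$-isotypic component of $v$ for $\Sg_{2m}$ is nonzero and alternating under $\Sg_f$, so $\lambda/\mu$ is a vertical strip by Pieri's rule. As $\mu$ has even rows, $\mu=\lambda^{\rm ev}$. The two lists of contents are therefore $E(\lambda)$ and $O(\lambda)$.
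\end{proof}

Write $\ell(\gamma)$ for the number of parts of a partition $\gamma$, and $\mathsf{m}_\gamma$ for the monomial symmetric polynomial.

\begin{thm}\label{endo}
Let $R$ be a commutative ring in which $2$ is not a zero divisor. Then $\End_{\Sg_n}(\M_n^f(R))$ has the $R$-basis
$$
\big\{\,\Phi(\mathsf{m}_\gamma(\xi)\,\mathsf{m}_\beta(\eta))\ \big|\ |\gamma|+\ell(\gamma)+|\beta|\le m,\ \ \ell(\beta)\le f\,\big\},
$$
and $\Hom_{\Sg_n}(\M_n^f(R),\M_n^{f'}(R))=0$ for $f'\ne f$.
\end{thm}

\begin{proof}
We use \eqref{frob}. Let $v\in\M_n^{f'}(R)^\chi$, and let $t$ have nonzero coefficient in $v$. Suppose that some component of $t\cup t_0$ is a path with an even number of vertices. The permutation $h$ that reverses this path commutes with $t$ and $t_0$. It transposes two fixed points of one of them and moves no fixed point of the other. So $S(h,t)=-\chi(h)$, and twice the coefficient of $t$ is zero, a contradiction. Hence every path has an odd number of vertices and contains exactly one fixed point of each involution. In particular $f'=f$.

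Say that such a $t$ has \emph{type} $(\gamma,\beta)$ if the cycles of $t\cup t_0$ contain $\gamma_1+1,\gamma_2+1,\dots$ dominoes and the paths contain $\beta_1,\beta_2,\dots$ dominoes, where zero parts of $\gamma$ and $\beta$ are dropped. The types that occur are the pairs in the statement. Involutions of the same type are conjugate under $H$, so their coefficients in $v$ agree up to sign. Define the \emph{size} of any involution to be the number of dominoes that are not among its 2-cycles. Type $(\gamma,\beta)$ has size $|\gamma|+\ell(\gamma)+|\beta|$. We claim that
\begin{equation}\label{leading}
(\mathsf{m}_\gamma(\xi)\mathsf{m}_\beta(\eta))(X)\,t_0=\sum_{t\text{ of type }(\gamma,\beta)}\pm t\ +\ (\text{terms of smaller size}).
\end{equation}
Given the claim, these vectors are linearly independent, and they span $\M_n^f(R)^\chi$ by induction on the largest size that occurs in $v$.

The left side of \eqref{leading} is a sum of monomials $\prod_{a\in A}X_a^{c_a}$ applied to $t_0$. Here $A$ consists of $\ell(\gamma)$ odd numbers below $2m$, whose exponents are the parts of $\gamma$, and $\ell(\beta)$ numbers above $2m$, whose exponents are the parts of $\beta$. Expand each $X_a^c$ into products $(b_c\;a)\cdots(b_1\;a)$ with $b_i<a$. A domino that contains no $a$ and no $b_i$ survives in the resulting involution. So the size is at most $\ell(\gamma)+|\gamma|+|\beta|$. For equality, all of the $b_i$ and all of the $a<2m$ must lie in dominoes, and no two in the same one.

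In that case the products are disjoint cycles $(a\;b_1\cdots b_c)$. Write $\bar b=t_0(b)$. Conjugating $t_0$ by such a cycle creates the 2-cycles
$$
(\bar b_1\;b_2),\ (\bar b_2\;b_3),\ \dots,\ (\bar b_{c-1}\;b_c),\ (\bar b_c\;a).
$$
If $a<2m$, it also creates $(\bar a\;b_1)$, and we get a cycle of $t\cup t_0$ through $c+1$ dominoes, of which $(a\;\bar a)$ is the largest. If $a>2m$, then $b_1$ becomes a fixed point, and we get a path from $a$ through $c$ dominoes. Thus $t$ has type $(\gamma,\beta)$. Conversely, let $t$ have this type. Each path with at least one domino determines $a$ as its vertex above $2m$, and each cycle with at least two dominoes determines $a$ as its largest odd vertex. Walking from $a$, beginning with its edge in $t$, we read off $\bar b_c,b_c,\dots,\bar b_1,b_1$. So $t$ arises exactly once, which proves \eqref{leading}.
\end{proof}

\subsection{The summands of the model}

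The \emph{residue} of a box is the image of its content in $\KK$. Two partitions are \emph{column equivalent} if they have the same multiset of residues in their odd columns and the same multiset of residues in their even columns. We refer to the equivalence classes simply as \emph{classes}. The contents in the odd columns of $\lambda$ are $E(\lambda)\sqcup O(\lambda)$, and those in the even columns are $E(\lambda)+1$. So $\lambda$ and $\mu$ are in the same class if and only if $E(\lambda)=E(\mu)$ and $O(\lambda)=O(\mu)$ as multisets in $\KK$. In particular, each $\Lambda_n^f$ is a union of classes.

\begin{thm}\label{oddthm}
Over any field there is a decomposition $\M_n^f=\bigoplus_{\cC}\Y^\cC$, indexed by the classes $\cC\subseteq\Lambda_n^f$, in which $\Y^\cC$ has a filtration with factors $\Sg^\lambda$, $\lambda\in\cC$, each occurring once. If $p\ne2$, then each $\Y^\cC$ is absolutely indecomposable, and $\Hom_{\Sg_n}(\Y^\cC,\Y^{\cC'})=0$ for distinct classes $\cC,\cC'$ of partitions of $n$.
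\end{thm}

\begin{proof}
The quotients in Proposition \ref{filtration} are free over $\ZZ$, so the modules $\KK\otimes L_i$ form a Specht filtration of $\M_n^f$. By Proposition \ref{eigen}, the commuting operators $\Phi(F)$ preserve it and act on the factor $\Sg^\lambda$ by $F(E(\lambda);O(\lambda))$. A multiset in $\KK$ is determined by its elementary symmetric functions, so two partitions give the same system of eigenvalues exactly when they are in the same class. Let $\Y^\cC$ be the simultaneous generalized eigenspace belonging to $\cC$. The projection onto $\Y^\cC$ is a polynomial in the $\Phi(F)$. It acts on the factor $\Sg^\lambda$ as $1$ if $\lambda\in\cC$ and as $0$ otherwise. Applying it to the filtration proves the first assertion.

Let $p\neq2$. By Theorem \ref{endo}, every endomorphism of $\M_n^f$ is a $\KK$-linear combination of the $\Phi(F)$. It therefore preserves each $\Y^\cC$ and acts there as a scalar plus a nilpotent. So $\End_{\Sg_n}(\Y^\cC)$ is local with residue field $\KK$, and there are no nonzero maps between distinct summands of $\M_n^f$. For distinct values of $f$, use the last assertion of Theorem \ref{endo}.
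\end{proof}

\begin{cor}\label{multone}
If $p\ne2$, then $\dim\Hom_{\Sg_n}(\M_n,D)\le1$ for every irreducible $\KK\Sg_n$-module $D$.
\end{cor}

\begin{proof}
We use Gelfand's trick. The bilinear form for which the involutions are orthonormal is invariant. The summands in \eqref{saxl} are mutually orthogonal, so each $\Phi(F)$ is self-adjoint. By Theorem \ref{endo}, so is every endomorphism of $\M_n$. The module $D$ is absolutely irreducible and has a nondegenerate invariant symmetric form \cite[\S11]{Ja}. If $\varphi,\psi:\M_n\to D$ are nonzero, then their adjoints are injective and $\varphi^*\psi=\psi^*\varphi$. So $\varphi$ and $\psi$ have the same kernel and are proportional.
\end{proof}

\subsection{The summands in characteristic two}

In this subsection $p=2$, so that $\M_n$ is the permutation module $\KK\I(\Sg_n)$. For a 2-subgroup $P$ of a finite group $G$, the \emph{Brauer construction} $M\mapsto M(P)$ is an additive functor from $\KK G$-modules to $\KK[N_G(P)/P]$-modules. It sends a permutation module $\KK\mathcal X$ to the span of the fixed points $\mathcal X^P$, and an endomorphism of $\KK\mathcal X$ to its submatrix indexed by $\mathcal X^P$. We use three facts.
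\begin{enumerate}
\item[(B1)] (Brou\'e \cite[3.2]{Br}.) The map $U\mapsto U(P)$ is a bijection, on isomorphism classes, from the indecomposable summands of permutation modules that have vertex $P$ to the indecomposable projective $\KK[N_G(P)/P]$-modules. If $M$ is a summand of a permutation module, the multiplicity of $U$ as a summand of $M$ equals that of $U(P)$ in $M(P)$.
\item[(B2)] (Murray \cite{Mur}.) Over an algebraically closed field, the indecomposable projective summands of $\KK\I(G)$ are the irreducible modules in the real blocks of defect zero, each occurring once.
\item[(B3)] If $\KK\mathcal X$ has a nonzero projective summand, then every 2-subgroup has a regular orbit on $\mathcal X$. This holds because transitive permutation modules of 2-groups are indecomposable.
\end{enumerate}
The 2-cores are the staircases $\delta=(l,l-1,\dots,1)$, $l\ge0$. Each $\Sg^\delta$ is irreducible and projective, and it is a summand of $\M_{|\delta|}^{\odd(\delta)}$ by Proposition \ref{filtration}. By (B2), over any field of characteristic $2$, these are the only indecomposable projective summands of the modules $\M_a$, $a\ge0$.

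For $d\ge1$ and $j\ge0$, let $Q_d$ be the elementary abelian group of order $2^d$ in its regular action, and let $P_j$ be a Sylow 2-subgroup of $\Sg_{2^j}$. Put $P_{d,j}=Q_d\wr P_j$, a transitive group of degree $2^{d+j}$.

\begin{lem}\label{shape}
If $\M_n(P)$ has a nonzero projective summand, then $P$ is a direct product of groups $P_{d,j}$ acting on disjoint sets.
\end{lem}

\begin{proof}
Let $\Omega$ be the set of points moved by $P$, and let $a=n-|\Omega|$. Let $C$ and $N$ be the centralizer and normalizer of $P$ in $\Sg_\Omega$. Then
\begin{equation}\label{bq}
\M_n(P)=\KK\I(\Sg_a)\boxtimes\KK\I(C)
\end{equation}
as a module for $\Sg_a\times N/P$. By (B3), every 2-subgroup of $N/P$ has a regular orbit on $\I(C)$.

Sort the $P$-orbits on $\Omega$ by isomorphism type. Then $C=\prod_iA_i\wr\Sg_{a_i}$, where $a_i$ is the number of orbits of type $i$ and $A_i$ is the automorphism group of one of them. Each $A_i$ is a nontrivial 2-group, since a proper subgroup of $P$ is properly contained in its normalizer. Let $S$ be a Sylow 2-subgroup of $C$. It contains $B=\prod_iA_i^{a_i}$ and $Z(P)=P\cap C$. A regular orbit of $S/Z(P)$ gives $t\in\I(C)$ with $C_S(t)=Z(P)$.

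Suppose that $t$ has more than one cycle on the set of orbits of type $i$. The elements of $B$ supported on the orbits in one such cycle form a nontrivial 2-group normalized by $t$, so one of them, $c\ne1$, commutes with $t$. Then $c\in P$ acts nontrivially on one orbit and trivially on an isomorphic orbit, which is impossible. Hence all $a_i\le2$, and $S=C$. It follows that $t\in C_S(t)=Z(P)$. So $t$ is central in $C$, and $C=Z(P)$.

Now $Q=\I(C)$ is an elementary abelian group. A 2-subgroup of $C_N(Q)/P$ acts trivially on $\I(C)$ and has a regular orbit, so it is trivial. Thus $P$ is a Sylow 2-subgroup of its normalizer in $C_{\Sg_\Omega}(Q)$, and hence of $C_{\Sg_\Omega}(Q)$ itself. Each $A_i$ acts freely on its orbit, so $Q$ fixes no point of $\Omega$. Therefore $C_{\Sg_\Omega}(Q)$ is a product of groups $Q_d\wr\Sg_b$ with $d\ge1$, and its Sylow 2-subgroups have the required form.
\end{proof}

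We take $\binom vi=0$ unless $0\le i\le v$.

\begin{prop}\label{twoprop}
The indecomposable summands of $\M_n$ are, up to isomorphism, indexed by the triples $(\delta,s,u)$ in which $\delta$ is a staircase, $s,u\ge0$, and
$$
n=|\delta|+4s+4u+2v\qquad\text{for some integer }v\ge0.
$$
The summand $\U^{\delta,s,u}$ is absolutely indecomposable, and its vertex is a Sylow $2$-subgroup of $(Q_2\wr\Sg_s)\times\Sg_{2u}\times\Sg_{2u}\times\Sg_{2v}$. It occurs in $\M_n^f$ once if $\binom{v}{(f-\odd(\delta))/2-u}$ is odd, and not at all otherwise.
\end{prop}

\begin{proof}
By (B1) and Lemma \ref{shape}, we must find the projective summands of $\M_n(P)$ for $P=\prod_{d,j}P_{d,j}^{\,a_{d,j}}$. Keep the notation of the lemma. The base group of $P$ is its own centralizer in $\Sg_\Omega$, so $C$ is the product of the diagonal subgroups $Q_d\le P_{d,j}$. The base group is generated by the nonidentity elements of $P$ whose supports are minimal under inclusion, so $N$ normalizes it. Since $P_j$ is transitive and self-normalizing in $\Sg_{2^j}$, it follows (compare \cite{AF}) that
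$$
N/P=\prod_{d,j}\GL_d(\mathbb F_2)\wr\Sg_{a_{d,j}}.
$$
Moreover $\KK\I(C)$ is the outer tensor product of the permutation modules $(\KK Q_d)^{\otimes a_{d,j}}$. Different families $(a_{d,j})$ give nonconjugate groups $P$.

If a module has no nonzero projective summand, then neither does its outer tensor product with any other module, as one sees by restriction. So we may treat the factors in \eqref{bq} separately, recording the number of fixed points of the involutions involved. The factor $\KK\I(\Sg_a)$ requires $a=|\delta|$ for a staircase $\delta$, and it contributes $\Sg^\delta$, with $\odd(\delta)$ fixed points. Let $\mathrm{St}$ denote the two-dimensional irreducible projective module of $\GL_2(\mathbb F_2)\cong\Sg_3$.

If $d\ge3$, a Sylow 2-subgroup of $\GL_d(\mathbb F_2)$ has order $2^{d(d-1)/2}>2^d-1$. By (B3), $a_{d,j}=0$.

If $d=2$, a subgroup of order $2$ in $\GL_2(\mathbb F_2)$ moves only two elements of $Q_2$. Its wreath product with $\Sg_2$, of order $8$, therefore has no regular orbit on $Q_2\times Q_2$. So $a_{2,j}\le1$. We have $\KK Q_2=\KK\oplus\KK\oplus\mathrm{St}$, where $\mathrm{St}$ is spanned by the differences of nonidentity elements. This summand contributes no fixed points. Put $s=\sum_ja_{2,j}2^j$. These orbits cover $4s$ points.

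If $d=1$, the factor is the permutation module of $\Sg_{a_{1,j}}$ on subsets. We let the subset record the orbits on which the involution is trivial, so that each of its members contributes $2^{j+1}$ fixed points. The orbits of $\Sg_4$ on subsets have size at most $6$, so $a_{1,j}\le3$ by (B3). The remaining cases are as follows, with one copy of the summand for each size listed.
$$
\begin{array}{l|cccc}
a_{1,j}&0&1&2&3\\ \hline
\text{projective summand}&\KK&\KK&\KK\Sg_2&\mathrm{St}\\
\text{sizes of the subsets}&0&0,1&1&1,2
\end{array}
$$
Write $a_{1,j}=2u_j+v_j$ with $u_j,v_j\in\{0,1\}$. The sizes are then $u_j+i_j$ with $0\le i_j\le v_j$. Let $u,v,i$ be the integers with binary digits $u_j,v_j,i_j$. These orbits cover $4u+2v$ points and contribute $2u+2i$ fixed points. By Lucas's theorem, the possible $i$ are those for which $\binom vi$ is odd.

Thus each triple $(\delta,s,u)$ gives one group $P$ and one indecomposable projective module $W$, the outer tensor product of the modules just found. It occurs once in $\M_n^f(P)$ for each $f=\odd(\delta)+2u+2i$ with $\binom vi$ odd. Now apply (B1). The number of summands is the same over every field of characteristic $2$, so they are defined over $\mathbb F_2$ and absolutely indecomposable.
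\end{proof}

It remains to distribute these summands among the $\Y^\cC$. Let $b(\lambda)$ be the number of boxes of $\lambda$ whose row and column indices are both even. This is the number of odd members of $E(\lambda)$. For partitions of $n$, the 2-core and the multiset of all residues determine each other \cite[2.7.41]{JK}. Hence two partitions in $\Lambda_n^f$ are in the same class if and only if they have the same 2-core and the same value of $b$. To the class of $\lambda\in\Lambda_n^f$ we attach its 2-core $\delta$ and the integers
\begin{equation}\label{params}
s=b(\lambda)-b(\delta),\qquad q=\frac{n-|\delta|}2-2s,\qquad g=\frac{f-\odd(\delta)}2.
\end{equation}

\begin{thm}\label{twothm}
If $p=2$, then $\Y^\cC\cong\bigoplus_u\U^{\delta,s,u}$, where the sum is over the $u\ge0$ such that $\binom{q-2u}{g-u}$ is odd.
\end{thm}

\begin{proof}
By Proposition \ref{twoprop}, it suffices to show that any summand $\U^{\delta,s,u}$ of $\M_n^f$ belongs to the class with 2-core $\delta$ and $b=b(\delta)+s$. We may assume that $\KK$ contains an element $z$ transcendental over $\mathbb F_2$. Consider the operators
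$$
\Gamma=\Phi\Big(\prod_{i=1}^m(z+\xi_i)\Big)\qquad\text{and}\qquad J=\prod_{i=1}^n(z+X_i)=\sum_{w\in\Sg_n}z^{\cyc(w)}w,
$$
where $\cyc(w)$ is the number of cycles of $w$ and the last identity is due to Jucys \cite{Ju}. For $\lambda\in\cC$, the only eigenvalue of $\Gamma$ on $\Y^\cC$ is $z^{m-b(\lambda)}(z+1)^{b(\lambda)}$. The only eigenvalue of $J$ is $J_\lambda=\prod(z+c)$, the product over the contents $c$ of $\lambda$. These pairs of eigenvalues separate the classes in $\Lambda_n^f$. Hence $\M_n^f(P)=\bigoplus_\cC\Y^\cC(P)$ is the decomposition into simultaneous generalized eigenspaces of the induced operators.

Let $W\subseteq\M_n^f(P)$ be the projective summand constructed for $(\delta,s,u)$ in the preceding proof. By \eqref{gram}, the $(t,t')$ entry of $\Gamma$ is $z^{\loops(t,t')}$ if $t$ and $t'$ have the same fixed points, and $0$ otherwise. On \eqref{bq} this matrix is a tensor product, with one factor for $\KK\I(\Sg_a)$ and one for each nontrivial orbit of $P$. On $\Sg^\delta$ it acts by a power of $z$ times $(z+1)^{b(\delta)}$. For an orbit of type $P_{1,j}$ it is diagonal, with entries $1$ and $z^{2^j}$. For an orbit of type $P_{2,j}$, its entries on the three nonidentity elements are $z^{2^{j+1}}$ on the diagonal and $z^{2^j}$ off it, so it acts on $\mathrm{St}$ by $(z^2+z)^{2^j}$. Altogether, $\Gamma$ acts on $W$ by a power of $z$ times $(z+1)^{b(\delta)+s}$.

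The central element $J$ acts on $\M_n(P)$ through its Brauer image, which is the same sum restricted to $w\in\Sg_a\times C$. The group $C\le P$ acts trivially. An orbit of size $l=2^{d+j}$ contributes the factor $z^l+(2^d-1)z^{l/2}=(z^2+z)^{l/2}$. So $J$ acts on $W$ by $J_\delta\,(z^2+z)^{(n-|\delta|)/2}$, which equals $J_\lambda$ exactly when $\lambda$ has 2-core $\delta$.

Therefore $W\subseteq\Y^\cC(P)$ for the class $\cC$ claimed. Being projective, and hence injective, $W$ is a summand of $\Y^\cC(P)$. By (B1), $\U^{\delta,s,u}$ is a summand of $\Y^\cC$.
\end{proof}

\begin{examp}
The partition $(5,1,1)$ is alone in its class, and has $\delta=(1)$, $s=0$, $q=3$, and $g=1$. Both $\binom31$ and $\binom10$ are odd. This recovers James's example \cite[\S23]{Ja} of a Specht module with two indecomposable summands.
\end{examp}

\subsection{Comparison with earlier results for $\Sg_n$}

The module $\M_n^f$ is the twisted Foulkes module $H^{(2^m;f)}$ of \cite{GW} and \cite{HT}. Let $p$ be odd. The \emph{odd sequence} of $\lambda$ in \cite{HT} records $O(\lambda)$ modulo $p$. If $e_i$ is the multiplicity of the residue $i$ in $E(\lambda)$, then $\lambda^{\rm ev}$ has $e_i+e_{i-1}$ boxes of residue $i$. As $p$ is odd, these sums determine the $e_i$. So the class of $\lambda\vdash n$ carries the same information as its $p$-core and odd sequence, and also as the pair of blocks containing $\lambda$ and $\lambda^{\rm ev}$. Theorem \ref{oddthm} therefore gives the following statement, which is \cite[Conjecture 7.11]{HT}.

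\begin{cor}
For odd $p$, the indecomposable summands of $H^{(2^m;f)}$ are indexed by the pairs consisting of the $p$-core and the odd sequence of a partition in $\Lambda_n^f$. If $Z$ is a block component of $\M_{2m}^0$, then every nonzero block component of $\Ind_{\Sg_{2m}\times\Sg_f}^{\Sg_n}(Z\boxtimes\sign)$ is indecomposable.
\end{cor}

For the second sentence, note that these components add up to $\M_n^f$, and that by Pieri's rule the number of nonzero ones is the number of classes.

The case $f=0$ of the corollary is \cite[Theorem 1.6]{HT}, proved there by means of vertices and the Jantzen--Schaper formula. For $f=0$, Proposition \ref{eigen} is in \cite{Mat} (see also \cite{ZJ}), the surjectivity of $\Phi$ is a theorem of Aker and Can \cite{AC}, and the summands in Proposition \ref{twoprop} are those of Collings \cite{Co}. The commutativity of the endomorphism algebra for $p\neq2$ was known (see \cite{GW}). In the proof of Theorem \ref{endo}, the reversal of paths goes back to \cite{IRS}, and the leading term argument is modeled on Murphy's description of the center of $\ZZ\Sg_n$ \cite{Mu}.

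The model of Adin, Postnikov, and Roichman \cite{APR}, on which \cite{Mz} is based, is $\M_n\otimes\sign$. Its indecomposable summands are obtained from those above by tensoring with the sign.

\section{Decomposing the Model for a Diagram Algebra}

\subsection{Symmetric diagrams and signed conjugation}

A diagram $t\in\DD(k,k)$ is \emph{symmetric} if $t^T=t$, and a block is \emph{fixed} if it is preserved by the exchange of the rows. Let $\M_{\A_k}^{r,f}$ be the span of the symmetric diagrams of rank $r$ with $f$ fixed blocks. Put $\M_{\A_k}^r=\bigoplus_f\M_{\A_k}^{r,f}$ and $\M_{\A_k}=\bigoplus_r\M_{\A_k}^r$. The action of \cite{HR} is
\begin{equation}\label{action}
d\cdot t=\begin{cases}\mathrm{wt}(d,t)\,S(d,t)\;d\circ t\circ d^T,&\text{if $d\circ t\circ d^T$ has the same rank as $t$,}\\0,&\text{otherwise.}\end{cases}
\end{equation}
Here $\mathrm{wt}(d,t)$ is the weight of the components discarded in forming $d\circ t$, and $S(d,t)$ is the sign of the induced permutation of the fixed blocks, ordered by their least vertices. The following description is implicit in \cite{Mz} and \cite{HJ}.

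\begin{prop}\label{lift}
If $\A_k$ is nonplanar, then $\M_{\A_k}^{r,f}\cong\Delta_r(\M_r^f)$. If $\A_k$ is planar, then $\M_{\A_k}^r\cong\Delta_r(\KK)$.
\end{prop}

\begin{proof}
A symmetric diagram of rank $r$ factors uniquely as $t=h\circ w\circ h^T$, with $h$ standard and $w\in\I(\G_r)$. The fixed blocks of $t$ correspond, in order, to the fixed points of $w$. So $t\mapsto h\otimes w$ is a bijection of bases. If $d\circ h$ has rank less than $r$, then $d$ annihilates both $t$ and $h\otimes w$. Otherwise $d\circ h=h_1\circ\sigma$, with $h_1$ standard and $\sigma\in\G_r$. Then $d\circ t\circ d^T=h_1\circ\sigma w\sigma^{-1}\circ h_1^T$ and $S(d,t)=S(\sigma,w)$. The same components are discarded in $d\circ t$ as in $d\circ h$, so \eqref{action} agrees with $d(h\otimes w)=\mathrm{wt}(d,t)\,h_1\otimes(\sigma\cdot w)$.
\end{proof}

\subsection{Homomorphisms between lifted modules}

We next adapt an idempotent argument that is familiar for Brauer algebras (see \cite{HP}), so that it covers all of our families and the value $x=0$. Call $\Pa_1(0)$, $\PP_1(0)$, $\B_2(0)$, and $\TL_2(0)$ the \emph{small exceptions}.

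\begin{prop}\label{faithful}
The functor $\Delta_r$ is fully faithful. If $\A_k$ is not a small exception, $r\ne r'$, and $U$ and $U'$ are indecomposable, then $\Delta_r(U)\not\cong\Delta_{r'}(U')$.
\end{prop}

\begin{proof}
If $x=0$ and $r=0$, put $j=1$ for $\Pa_k$ and $\PP_k$, put $j=2$ for $\B_k$ and $\TL_k$, and let $c$ be the only element of $\DD(j,0)$. In all other cases, put $j=r$ and let $c$ be the identity diagram $\mathbf 1_r$. The diagrams of rank $r$ in $\DD(j,r)$ are then the elements of $c\G_r$. Also, every $h\in\DD(k,r)$ equals $h_1c$ for some $h_1\in\DD(k,j)$. When $j\neq r$, we get $h_1$ by attaching $1'$ to the block of $1$ if $j=1$, and by cutting the edge at $1$ and attaching its ends to $1'$ and $2'$ if $j=2$.

There are a diagram $\iota\in\DD(k,j)$ and a scalar multiple $\pi$ of a diagram in $\DD(j,k)$ with $\pi\iota=\mathbf 1_j$. For $j=k$ this is clear, and otherwise we choose them as follows.
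\begin{enumerate}
\item[(a)] For the rook families, $\iota$ is $\mathbf 1_j$ followed by $k-j$ isolated top vertices, and $\pi=y^{j-k}\iota^T$.
\item[(b)] For $\Pa_k$ and $\PP_k$ with $j\ge1$, $\iota$ has the blocks $\{i,i'\}$ for $i<j$ and $\{j,\dots,k,j'\}$, and $\pi=\iota^T$.
\item[(c)] For $\B_k$ and $\TL_k$ with $j\ge1$, $\iota$ is $\mathbf 1_j$ followed by $\{j+1,j+2\},\dots,\{k-1,k\}$. The diagram $\pi$ has the blocks $\{i,i'\}$ for $i<j$, together with $\{j',(j+1)'\},\dots,\{(k-2)',(k-1)'\}$ and $\{j,k'\}$.
\item[(d)] In the remaining case $j=0$ and $x\ne0$. Take any $\iota$, and let $\pi$ be a suitable multiple of $\iota^T$.
\end{enumerate}
Then $e=\iota\pi$ is an idempotent of $\A_k$, and it is a multiple of a diagram of rank $j$.

Since $eh=\iota(\pi h)$ and $e\iota c=\iota c$, the map $u\mapsto\iota c\otimes u$ is a bijection from $U$ onto $e\Delta_r(U)$. This subspace generates $\Delta_r(U)$, because $h=h_1c=(h_1\pi)(\iota c)$. If $j=r$, then $\iota\sigma\pi$ acts on it as $\sigma\in\G_r$ acts on $U$; if $j\ne r$, then $\G_r$ is trivial. Thus a homomorphism $\Delta_r(U)\to\Delta_r(U')$ restricts to a $\G_r$-homomorphism $\varphi:U\to U'$ and is determined by it. As $\Delta_r(\varphi)$ restricts to $\varphi$, the functor is fully faithful.

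Suppose that $r<r'$ and $\Delta_r(U)\cong\Delta_{r'}(U')$. Diagrams of rank less than $r'$ annihilate the second module, while $e$ does not annihilate the first. So $r<r'\le j$, which forces $r=0$, $U=\KK$, and $r'=j$. The map $h_1\mapsto h_1c$ from the standard diagrams in $\DD(k,j)$ to $\DD(k,0)$ is surjective. If $k>j$, it is not injective, since the diagram whose blocks are consecutive intervals of size $j$ has $k/j$ preimages. Then $\dim\Delta_{r'}(U')>\dim\Delta_0(\KK)$, a contradiction. So $k=j$, and $\A_k$ is a small exception.
\end{proof}

\subsection{The indecomposable summands of $\M_{\A_k}$}

For nonplanar $\A_k$, apply $\Delta_r$ to the summands of $\M_r$, and write
$$
\Y_{\A_k}^\cC=\Delta_r(\Y^\cC)\qquad\text{and, if $p=2$,}\qquad\U_{\A_k}^{r;\delta,s,u}=\Delta_r(\U^{\delta,s,u}).
$$
The functor $\Delta_r$ is exact, so it takes Specht filtrations to filtrations by cell modules. By Proposition \ref{faithful} it preserves spaces of homomorphisms, and hence indecomposability and nonisomorphism. Through Proposition \ref{lift}, Theorems \ref{endo}, \ref{oddthm}, and \ref{twothm} now give the main result.

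\begin{thm}\label{main}
{\rm(Decomposition of the Model)} Let $\KK$ be any field, of characteristic $p\ge0$, and let $x\in\KK$. Let $\A_k$ be one of $\Pa_k(x)$, $\B_k(x)$, $\RB_k(x)$, $\R_k$, $\KK\Sg_k$, and let $r$ be a rank that occurs in $\A_k$.
\begin{enumerate}
\item[\rm(a)] We have
$$
\M_{\A_k}^{r,f}\cong\bigoplus_{\cC\subseteq\Lambda_r^f}\Y_{\A_k}^\cC,
$$
where $\cC$ runs over the column equivalence classes. The module $\Y_{\A_k}^\cC$ has a filtration whose factors are the cell modules $\A_k^\lambda$, $\lambda\in\cC$, each occurring once.
\item[\rm(b)] If $p\ne2$, then each $\Y_{\A_k}^\cC$ is absolutely indecomposable, and there are no nonzero homomorphisms between two of them that belong to distinct classes of partitions of $r$. The algebra $\End_{\A_k}(\M_{\A_k}^{r,f})$ is a quotient of $\KK\otimes\Sym$ of dimension $|\Lambda_r^f|$.
\item[\rm(c)] If $p=2$, and $\delta,s,q,g$ are attached to $\cC$ as in \eqref{params} with $n=r$, then
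$$
\Y_{\A_k}^\cC\cong\bigoplus_{u\ge0,\ \binom{q-2u}{g-u}\text{ odd}}\U_{\A_k}^{r;\delta,s,u}.
$$
The modules $\U_{\A_k}^{r;\delta,s,u}$ are absolutely indecomposable, and distinct triples $(\delta,s,u)$ give nonisomorphic modules.
\item[\rm(d)] Unless $\A_k$ is $\Pa_1(0)$ or $\B_2(0)$, indecomposable summands of different ranks are not isomorphic.
\end{enumerate}
\end{thm}

Thus, outside the two cases in (d), $\M_{\A_k}$ is a multiplicity-free sum of indecomposables when $p\ne2$. When $p=2$, the multiplicity of $\U_{\A_k}^{r;\delta,s,u}$ in $\M_{\A_k}^r$ is the number of odd entries in row $q-2u$ of Pascal's triangle. For the planar algebras, Propositions \ref{lift} and \ref{faithful} give the answer directly.

\begin{cor}\label{planar}
If $\A_k$ is planar, then $\M_{\A_k}^r\cong\A_k^{(r)}$ has endomorphism algebra $\KK$. These modules are pairwise nonisomorphic unless $\A_k$ is $\PP_1(0)$ or $\TL_2(0)$.
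\end{cor}

\begin{cor}\label{head}
Let $p\ne2$ and $x\ne0$. For each of the algebras $\A_k$ and each irreducible $\A_k$-module $L$, we have $\dim\Hom_{\A_k}(\M_{\A_k},L)\le1$.
\end{cor}

\begin{proof}
Suppose that $L$ is a quotient of $\M_{\A_k}^r=\Delta_r(U)$, where $U$ is $\M_r$ or, in the planar case, $\KK$. Take $e$ as in the proof of Proposition \ref{faithful}; here $j=r$. Then $eL\ne0$, while diagrams of rank less than $r$ annihilate $L$. So $L$ determines $r$. The algebra $e\A_ke$ acts on $e\Delta_r(U)\cong U$ through $\KK\G_r$, so the irreducible quotient $eL$ is an irreducible $\KK\G_r$-module. Restriction embeds $\Hom_{\A_k}(\Delta_r(U),L)$ in $\Hom_{\G_r}(U,eL)$. The latter has dimension at most one, trivially in the planar case and by Corollary \ref{multone} otherwise.
\end{proof}

\begin{rem}
If a nonplanar $\A_k$ is semisimple, then so is its quotient $\KK\Sg_k$, and hence $p=0$ or $p>k$. Each class then has one element, and the summands of $\M_{\A_k}$ are the cell modules, which are the irreducible modules. In this case Theorem \ref{main}(a) is the main theorem of \cite{HR}.
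\end{rem}

\begin{rem}\label{degenerate}
The path weight $y$ was assumed nonzero only for Proposition \ref{faithful}, so Theorem \ref{main}(a) also holds for $y=0$. Indecomposability can fail there. If $x=y=0$, every nonidentity Motzkin diagram with $k=2$ annihilates the two-dimensional cell module of rank one.
\end{rem}

\section{The Summands for Each Diagram Algebra}\label{sec:examples}

Let $h(k,r)$ be the number of standard diagrams in $\DD(k,r)$. Then
\begin{equation}
\dim\Y_{\A_k}^\cC=h(k,r)\sum_{\lambda\in\cC}\dim\Sg^\lambda.
\end{equation}
Neither the number of indecomposable summands nor their dimensions depend on $x$. In the sums below, the dimensions of the summands are grouped by increasing rank.

\subsection{The symmetric group $\Sg_k$}

For $k=p=5$ the classes are
$$
\{(5),(4,1)\},\quad\{(3,2)\},\quad\{(2,2,1)\},\quad\{(3,1,1),(2,1^3)\},\quad\{(1^5)\},
$$
and the summands have dimensions $5,5,5,10,1$. The first four are projective, since $|H|$ is prime to $5$ when $f\le3$. So all five have irreducible heads. As $\KK\Sg_5$ has six irreducible modules, the inequality in Corollary \ref{head} can be strict.

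\subsection{The partition algebra $\Pa_k(x)$}

Here $h(k,r)=\sum_b\mathbf S(k,b)\binom br$, where $\mathbf S(k,b)$ is the number of partitions of a $k$-set into $b$ blocks. For $k=p=3$, the only class with more than one element is $\{(3),(2,1)\}$. The model has six indecomposable summands, and $31=5+10+(6+6)+(3+1)$.

\subsection{The Brauer algebra $\B_k(x)$}

Here $h(k,r)=\binom kr(k-r-1)!!$ for $k-r$ even. For $k=5$ and $p=3$, the classes with more than one element are $\{(3),(2,1)\}$, $\{(5),(2,2,1)\}$, and $\{(4,1),(3,2)\}$. This gives $81=15+(30+10)+(6+9+6+4+1)$.

\subsection{The rook monoid and rook-Brauer algebras}

For $\R_k$ we have $h(k,r)=\binom kr$, and for $\RB_k(x)$ we have $h(k,r)=\binom kr|\I(\Sg_{k-r})|$. For $\R_4$ with $p=2$, the decomposition is $43=1+4+(6+6)+(4+4+8)+(1+1+2+6)$. Within each pair of parentheses, the two summands of equal dimension are isomorphic, and they have different numbers of fixed blocks.

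\subsection{The planar algebras}

By Corollary \ref{planar} there is one indecomposable summand for each rank, in every characteristic. For example, its dimension is $\binom kc-\binom k{c-1}$ for $\TL_k(x)$ with $r=k-2c$, and $\binom kr$ for $\PR_k$.

\begin{thebibliography}{APR}

\bibitem[AC]{AC} K.~Aker and M.~B.~Can, Generators of the Hecke algebra of $(S_{2n},B_n)$, \emph{Adv. Math.} \textbf{231} (2012), 2465--2483.

\bibitem[AF]{AF} J.~L.~Alperin and P.~Fong, Weights for symmetric and general linear groups, \emph{J. Algebra} \textbf{131} (1990), 2--22.

\bibitem[APR]{APR} R.~M.~Adin, A.~Postnikov, and Y.~Roichman, Combinatorial Gelfand models, \emph{J. Algebra} \textbf{320} (2008), 1311--1325.

\bibitem[BH]{BH} G.~Benkart and T.~Halverson, Motzkin algebras, \emph{European J. Combin.} \textbf{36} (2014), 473--502.

\bibitem[Br]{Br} M.~Brou\'e, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, \emph{Proc. Amer. Math. Soc.} \textbf{93} (1985), 401--408.

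\bibitem[Co]{Co} P.~Collings, The 2-modular permutation modules on fixed point free involutions of symmetric groups, arXiv:0903.3675.

\bibitem[dH]{dH} E.~delMas and T.~Halverson, Representations of the rook-Brauer algebra, \emph{Comm. Algebra} \textbf{42} (2014), 423--443.

\bibitem[GW]{GW} E.~Giannelli and M.~Wildon, Foulkes modules and decomposition numbers of the symmetric group, \emph{J. Pure Appl. Algebra} \textbf{219} (2015), 255--276.

\bibitem[Har]{Har} Harikrishnan T R, A Gelfand model for the Okada algebra, arXiv:2609.21607.

\bibitem[HJ]{HJ} T.~Halverson and T.~N.~Jacobson, Set-partition tableaux and representations of diagram algebras, \emph{Algebr. Comb.} \textbf{3} (2020), 509--538.

\bibitem[HP]{HP} R.~Hartmann and R.~Paget, Young modules and filtration multiplicities for Brauer algebras, \emph{Math. Z.} \textbf{254} (2006), 333--357.

\bibitem[HR]{HR} T.~Halverson and M.~Reeks, Gelfand models for diagram algebras, \emph{J. Algebraic Combin.} \textbf{41} (2015), 229--255.

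\bibitem[HT]{HT} D.~J.~Hemmer and P.~Turek, New columns in decomposition matrices of symmetric groups for every block, arXiv:2606.28731.

\bibitem[IRS]{IRS} N.~F.~J.~Inglis, R.~W.~Richardson, and J.~Saxl, An explicit model for the complex representations of $S_n$, \emph{Arch. Math.} \textbf{54} (1990), 258--259.

\bibitem[Ja]{Ja} G.~D.~James, \emph{The Representation Theory of the Symmetric Groups}, Lecture Notes in Math. \textbf{682}, Springer, 1978.

\bibitem[JK]{JK} G.~D.~James and A.~Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem[Ju]{Ju} A.-A.~A.~Jucys, Symmetric polynomials and the center of the symmetric group ring, \emph{Rep. Math. Phys.} \textbf{5} (1974), 107--112.

\bibitem[Mat]{Mat} S.~Matsumoto, Jucys--Murphy elements, orthogonal matrix integrals, and Jack measures, \emph{Ramanujan J.} \textbf{26} (2011), 69--107.

\bibitem[MM]{MM} P.~Martin and V.~Mazorchuk, On the representation theory of partial Brauer algebras, \emph{Q. J. Math.} \textbf{65} (2014), 225--247.

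\bibitem[Mu]{Mu} G.~E.~Murphy, The idempotents of the symmetric group and Nakayama's conjecture, \emph{J. Algebra} \textbf{81} (1983), 258--265.

\bibitem[Mur]{Mur} J.~Murray, Projective modules and involutions, \emph{J. Algebra} \textbf{299} (2006), 616--622.

\bibitem[Mz]{Mz} V.~Mazorchuk, Combinatorial Gelfand models for semisimple diagram algebras, \emph{Milan J. Math.} \textbf{81} (2013), 385--396.

\bibitem[Pa]{Pa} R.~Paget, A family of modules with Specht and dual Specht filtrations, \emph{J. Algebra} \textbf{312} (2007), 880--890.

\bibitem[Sxl]{Sxl} J.~Saxl, On multiplicity-free permutation representations, in \emph{Finite Geometries and Designs}, London Math. Soc. Lecture Note Ser. \textbf{49}, 1981, 337--353.

\bibitem[ZJ]{ZJ} P.~Zinn-Justin, Jucys--Murphy elements and Weingarten matrices, \emph{Lett. Math. Phys.} \textbf{91} (2010), 119--127.

\end{thebibliography}

\end{document}
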